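\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}

\title{Finitely Many Intervals and Generic Regularity\\ for Vector Equilibrium Problems\\ and Muttalib--Borodin Ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the minimizer of a vector equilibrium problem with real analytic external fields is supported on a locally finite union of intervals. The interaction matrix is an arbitrary positive definite matrix, and the conductors may touch or overlap. The equilibrium measure of the Muttalib--Borodin ensemble is shown to be supported on finitely many intervals for every $\theta>0$, which answers a question of Kuijlaars. We also prove that regular behavior is generic, for this ensemble and for interactions of Nikishin type.
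\end{abstract}

\noindent\emph{2020 Mathematics Subject Classification:} 31A15; 35R35; 60B20

\section{Introduction and statement of results}

\subsection{The Muttalib--Borodin equilibrium problem}

Fix $\theta>0$. In the ensemble of Muttalib \cite{Mut} and Borodin \cite{Bor}, $n$ particles in $[0,\infty)$ are distributed with a density proportional to
\[
\prod_{j<k}(x_k-x_j)\big(x_k^\theta-x_j^\theta\big)\prod_{j=1}^n e^{-nV(x_j)}.
\]
As $n\to\infty$, their empirical distribution tends to the probability measure $\mu^*$ on $[0,\infty)$ for which
\begin{equation}\label{MB}
\frac12\iint\log\frac1{|x-s|\,|x^\theta-s^\theta|}\,d\mu(x)d\mu(s)+\int V\,d\mu
\end{equation}
is smallest, see \cite{BLTW}.

For the classical logarithmic energy, asymptotic analysis with a general real analytic $V$ rests on two theorems. Deift, Kriecherbauer and McLaughlin \cite{DKM} proved that the support of the equilibrium measure consists of finitely many intervals. Kuijlaars and McLaughlin \cite{KMc} proved that the equilibrium measure of $V/\tau$ is regular for all but countably many $\tau>0$. For $\theta\ne1$ the shape of $\mu^*$ has been determined under convexity conditions on $V$ \cite{CR,KMo}, and it enters as a hypothesis in the universality theorems of \cite{KMo,Wang,WX,WZ}.

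Kuijlaars \cite{Kui} rewrote \eqref{MB}, for rational $\theta$, as a vector equilibrium problem whose conductors are alternately $[0,\infty)$ and $(-\infty,0]$. For $\theta=1/r$ and rational $V'$ he deduced that the Cauchy transform of $\mu^*$ is algebraic, provided that $\supp(\mu^*)$ is a finite union of intervals. He raised the question whether this proviso can be dropped \cite[Section~5]{Kui}.

The difficulty is common to all vector problems in which interacting conductors meet. If they are disjoint, each measure feels the others as a real analytic field, and \cite{DKM} applies. Balogh and Bertola \cite{BB} allowed touching conductors, under a growth condition on the external fields at the common points. In general each measure feels a field that is singular where the others are, and intervals could conceivably accumulate. The proof in \cite{DKM} excludes this by means of a quadratic equation for the Cauchy transform. For a general interaction matrix the monodromy of the Cauchy transforms can be infinite (see Section~\ref{sec5}), and no polynomial equation is available.

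The purpose of this paper is to extend the theorem of \cite{DKM} to all positive definite interactions and all $\theta>0$, and the theorem of \cite{KMc} to attractive interactions and all $\theta>0$. We write
\[
U^\mu(z)=\int\log\frac1{|z-s|}\,d\mu(s),\qquad
U_\theta^\mu(z)=\int\log\frac1{|z^\theta-s^\theta|}\,d\mu(s),\qquad
I(\mu,\nu)=\int U^\mu d\nu .
\]

\subsection{Results for arbitrary $\theta>0$}

\begin{Theorem}\label{thm1}
Let $\theta>0$, and let $V$ be real analytic in a neighborhood of $[0,\infty)$ with
\begin{equation}\label{growth}
\lim_{x\to\infty}\big(V(x)-(1+\theta)\log x\big)=+\infty .
\end{equation}
Then $\supp(\mu^*)$ is a finite union of compact intervals. The measure $\mu^*$ has a density $\psi=\frac1{2\pi}\sqrt{\max(-Q,0)}$, where $Q$ is real analytic on $(0,\infty)$. For small $x>0$,
\begin{equation}\label{hard}
\psi(x)=x^{-\frac1{1+\theta}}\,h\big(x^{\frac\theta{1+\theta}}\big),
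\end{equation}
where $h$ is analytic at $0$ (and may vanish identically).
\end{Theorem}

In particular, Proposition~5.1 of \cite{Kui} holds without its assumption on the support.

The \emph{effective potential} of $\mu^*$ is
\begin{equation}\label{WMB}
W=U^{\mu^*}+U^{\mu^*}_\theta+V-\ell,
\end{equation}
with the constant $\ell$ chosen so that $W=0$ on $\supp(\mu^*)$. As in \cite{KMc}, a measure with density $\psi$ and effective potential $W$ is called \emph{regular} on an open set $G\subset\R$ if
\begin{enumerate}\itemsep=0pt
\item[i)] $W>0$ at all points of $G$ outside the support,
\item[ii)] $\psi>0$ at all points of $G$ in the interior of the support, and
\item[iii)] $\psi$ vanishes exactly like a square root at all endpoints of the support in $G$.
\end{enumerate}

\begin{Theorem}\label{thm2}
Suppose in addition that $V(x)/\log x\to+\infty$ as $x\to\infty$. For $\tau>0$ let $\mu^*_\tau$ be the minimizer for the external field $V/\tau$.
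\begin{enumerate}\itemsep=0pt
\item[$a)$] The measure $\tau\mu_\tau^*$ increases with $\tau$.
\item[$b)$] For all but countably many $\tau$, the measure $\mu_\tau^*$ is regular on $(0,\infty)$.
\item[$c)$] There is $\tau_c\in[0,\infty]$ such that $W(0)>0$ if $\tau<\tau_c$, while \eqref{hard} holds with $h(0)>0$ if $\tau>\tau_c$.
\end{enumerate}
\end{Theorem}

So the behavior at the origin is critical for at most one $\tau$. Apart from countably many $\tau$, the one-cut regularity assumed in \cite{KMo,Wang,WZ} is automatic once the support is an interval $[0,b]$.

\subsection{Results for vector equilibrium problems}

Let $C=(c_{ij})$ be a real symmetric positive definite $d\times d$ matrix, and let $m=(m_1,\dots,m_d)$ have positive entries. Let each conductor $\Delta_i\subset\mathbb C$ be a finite union of closed line segments of positive length and closed half-lines. Let $V_i$ be continuous on $\Delta_i$, with
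\begin{equation}\label{weak}
\inf_{z\in\Delta_i}\big(V_i(z)-(Cm)_i\log(1+|z|^2)\big)>-\infty .
\end{equation}
We denote by $(\mu_1^*,\dots,\mu_d^*)$ the minimizer of
\begin{equation}\label{VE}
\sum_{i,j=1}^d c_{ij}I(\mu_i,\mu_j)+\sum_{i=1}^d\int V_i\,d\mu_i
\end{equation}
over positive measures $\mu_i$ on $\Delta_i$ of mass $m_i$, see Section~\ref{sec21}. Its effective potentials are
\begin{equation}\label{Wi}
W_i=2\sum_{j=1}^d c_{ij}U^{\mu_j^*}+V_i-\ell_i .
\end{equation}
The following is our main result. It makes no assumption on the signs of the off-diagonal entries of $C$ or on the relative position of the conductors, which may touch, cross, overlap or coincide.

\begin{Theorem}\label{thm3}
Suppose that each $V_i$ extends to a harmonic function in a neighborhood of $\Delta_i$. (If $\Delta_i\subset\R$, this says that $V_i$ is real analytic on $\Delta_i$.) Then every $a\in\mathbb C$ is the center of a disk in which each $\supp(\mu_i^*)$ is a finite, possibly empty, union of radii. On each of these radii $\mu_i^*$ has a density given by a convergent series
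\[
\sum_{n\ge1}b_n|z-a|^{\kappa_n-1},\qquad b_1>0,\quad 0<\kappa_1<\kappa_2<\cdots .
\]
In particular, if $\supp(\mu_i^*)$ is bounded, then it is a finite union of segments.
\end{Theorem}

For real conductors the exponents are computed in Section~\ref{sec5}. Our last theorem is about attractive interactions, of which the Nikishin matrix used in \cite{Kui} is the basic example.

\begin{Theorem}\label{thm4}
Let $\Delta_i\subset\R$ and let $V_i$ be real analytic on $\Delta_i$, with $V_i(x)/\log|x|\to+\infty$ as $|x|\to\infty$ in $\Delta_i$. Suppose that $c_{ij}\le0$ for $i\ne j$, and that $\Delta_i$ and $\Delta_j$ have disjoint interiors whenever $c_{ij}<0$. Let $\delta$ be a vector with positive entries such that $C\delta$ has nonnegative entries. Consider the masses $m+\tau\delta$, for all $\tau$ that make them positive.

Then each $\mu_i^*$ increases with $\tau$. For all but countably many $\tau$, each $\mu_i^*$ is regular on the interior of $\Delta_i$.
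\end{Theorem}

Such a $\delta$ always exists, for instance $\delta=C^{-1}(1,\dots,1)^T$. If $\delta=m$ is allowed, then varying $\tau$ amounts to multiplying all external fields by a common factor, as in \cite{KMc}. We do not treat upper constraints, and we make no genericity claim for repulsive interactions.

The proofs treat the variational conditions as a system of Signorini (thin obstacle) problems. For a single such problem, finiteness of the number of intervals goes back to Lewy \cite{Lewy}. We borrow several ideas from free boundary theory: hole filling \cite{Kin,Wid}, logarithmic convexity and Almgren's frequency \cite{AN,ACS}, and the use of a spectral gap or an energy decay inequality to obtain a unique blow-up limit \cite{AA,CSV}. The new step is Proposition~\ref{prop}, whose proof removes the inequalities one at a time. It needs neither a maximum principle nor a classification of blow-up limits. Monotonicity in the mass was studied in \cite{BR} for the classical problem, and in \cite{Lap} for vector problems. Blow-up arguments for monotone families, as in Lemma~\ref{gen}, are used in \cite{FR}; see also \cite{CF}.

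\section{Preliminaries}

Throughout, $K$ denotes a constant that may change from line to line.

\subsection{Variational conditions}\label{sec21}

For unbounded conductors, \eqref{VE} is understood as in \cite{HK}. One replaces $|z-s|$ by $|z-s|(1+|z|^2)^{-1/2}(1+|s|^2)^{-1/2}$ and $V_i$ by the function in \eqref{weak}. This does not change the functional on compactly supported measures of finite energy. By \cite[Corollary~2.7]{HK} there is a unique minimizer, and its components have finite energy. If a measure has unbounded support, we define its potential with the kernel $\log\big(\sqrt{1+|s|^2}/|z-s|\big)$.

For suitable constants $\ell_i$, the usual first variation gives
\begin{equation}\label{EL}
W_i\ge0\quad\text{quasi-everywhere on }\Delta_i,\qquad W_i=0\quad\mu_i^*\text{-almost everywhere}.
\end{equation}
Conversely, by convexity, compactly supported measures of finite energy that have the right masses and satisfy \eqref{EL} form the minimizer. See \cite[Chapter~I]{ST} and \cite[Lemma~2.1]{Kui}.

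The same standard arguments apply to \eqref{MB}, which contains the logarithmic energies of $\mu$ and of its image under $s\mapsto s^\theta$. For continuous $V$ satisfying \eqref{growth}, the minimizer has compact support, both energies are finite, and \eqref{EL} for the function \eqref{WMB} characterizes it. By lower semicontinuity, $W\le0$ everywhere on the support.

If $\mu$ has finite energy, then $U^\mu$ belongs to the Sobolev space $H^1_{\rm loc}(\mathbb C)$, and
\begin{equation}\label{green}
\int_{\mathbb C}\nabla U^\mu\cdot\nabla\zeta=2\pi\int\zeta\,d\mu
\end{equation}
for $\zeta\in C_c^\infty$. This also holds for $\zeta=\chi U^\nu$, with $\chi\in C_c^\infty$ and $\nu$ of finite energy, because radial mollifications of $U^\nu$ converge both monotonically and in $H^1_{\rm loc}$.

\subsection{Boundary conditions of Signorini type}\label{sec22}

Let $B_\rho^+$ be the upper half-disk of radius $\rho$ in the $(t,y)$ plane, and fix an invertible real $n\times n$ matrix $M$. For a harmonic map $v\in H^1(B_1^+;\R^n)$ we define on the diameter
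\[
p=Mv,\qquad q=-(M^T)^{-1}v_y .
\]
Here $q$ is understood in the weak sense, namely
\begin{equation}\label{weakq}
\int\nabla v\cdot\nabla\zeta=\langle q,M\zeta\rangle
\end{equation}
for all $\zeta\in H^1$ that vanish near the half-circle. Each index $i\in\{1,\dots,n\}$ is given one of three types, and $v$ is called a \emph{solution} if
\begin{itemize}\itemsep=0pt
\item $p_i=0$ for $i$ of type D,
\item $q_i=0$ for $i$ of type N,
\item $p_i\ge0$, $q_i\ge0$ and $\langle q_i,\chi p_i\rangle=0$ for all $\chi\in C_c^\infty(-1,1)$, for $i$ of type S.
\end{itemize}
These conditions are preserved by translation in $t$ and by multiplication with positive constants. If $v$ and $\tilde v$ are solutions and $\eta$ is a smooth cut-off function, then $\langle q_i-\tilde q_i,\eta^2(p_i-\tilde p_i)\rangle\le0$ for every $i$. Hence $g=v-\tilde v$ satisfies
\begin{equation}\label{cacc}
\int\nabla g\cdot\nabla(\eta^2g)\le0,\qquad\text{and therefore}\qquad
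\int\eta^2|\nabla g|^2\le4\int|\nabla\eta|^2|g|^2 .
\end{equation}

\begin{Lemma}\label{reg}
There are $\alpha\in(0,1)$ and $K$, depending only on $M$, such that every solution satisfies
\[
\|v\|_{H^2(B^+_{1/2})}+\|v\|_{C^{1,\alpha}(B^+_{1/2})}\le K\|v\|_{L^2(B_1^+)} .
\]
Moreover, for every $i$,
\begin{equation}\label{compl}
p_iq_i=0\quad\text{and}\quad p_i'q_i=0 .
\end{equation}
\end{Lemma}

\begin{proof}
We may assume $\|v\|_{L^2}=1$. Apply \eqref{cacc} first with $\tilde v=0$ and then with $\tilde v(t,y)=v(t+\varepsilon,y)$. Since $v_{yy}=-v_{tt}$, this gives $\|v\|_{H^2(B^+_{3/4})}\le K$. So $p$ is absolutely continuous, $q$ is a function, and $p_iq_i=0$ a.e. Since $p_i'=0$ a.e.\ on the zero set of $p_i$, also $p_i'q_i=0$ a.e.

Dividing \eqref{cacc} by $\varepsilon^2$ and letting $\varepsilon\to0$, we get $\int\nabla v_t\cdot\nabla(\eta^2v_t)\le0$. Let $c\in\R^n$. Integration by parts in $t$, and \eqref{weakq} with $\zeta=(\eta^2)_tM^{-1}c$, then give
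\begin{equation}\label{hole}
\int\nabla v_t\cdot\nabla\big(\eta^2(v_t-M^{-1}c)\big)\le\sum_i\int c_iq_i\,(\eta^2)_t\,dt .
\end{equation}

Consider the half-disks of radii $\rho$ and $2\rho\le1/4$ about a point of $[-1/2,1/2]$. Let $E(\rho)$ and $E(2\rho)$ be the integrals of $|\nabla^2v|^2=2|\nabla v_t|^2$ over them. Let $\Omega$ be the half-annulus between them and $\Gamma$ the union of its two straight sides. Take $\eta=1$ on the smaller half-disk and $\eta=0$ outside the larger one, with $|\nabla\eta|\le2/\rho$. If $f$ is a component of $Mv_t$ or of $(M^T)^{-1}v_y$, and $\bar f$ is its mean over $\Omega$, then the Poincar\'e and trace inequalities give
\[
\rho^{-2}\int_\Omega|f-\bar f|^2+\rho^{-1}\int_\Gamma|f-\bar f|^2\le K\big(E(2\rho)-E(\rho)\big).
\]
If $f$ vanishes on at least half of $\Gamma$, this also bounds $|\bar f|^2$, and so $\bar f$ may be replaced by $0$.

If $p_i'$ vanishes on at least half of $\Gamma$, we choose $c_i=0$. Otherwise $q_i$ vanishes on at least half of $\Gamma$. We then let $c_i$ be the mean of $(Mv_t)_i$ and write $c_iq_i=(c_i-p_i')q_i$. With these choices, \eqref{hole} and the Cauchy--Schwarz inequality yield $E(\rho)\le K(E(2\rho)-E(\rho))$. Thus $E(\rho)\le\frac K{K+1}E(2\rho)$, and by iteration $E(\rho)\le K\rho^{2\alpha}$ for some $\alpha\in(0,1)$. By the mean value property, $|\nabla^2v(t,y)|\le Ky^{\alpha-1}$ in $B^+_{1/2}$, which implies the H\"older bound for $\nabla v$. Now \eqref{compl} holds everywhere by continuity.
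\end{proof}

\section{Two auxiliary results}

\subsection{Solutions on half-strips}

A sector becomes a half-strip in the coordinates $z=a+e^{-t+iy}$. We consider $N$ half-strips, of widths $\omega_1,\dots,\omega_N>0$, that are coupled along their sides.

Let $\mathcal H=\bigoplus_kL^2(0,\omega_k)$, with inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$. For $f=(f_1,\dots,f_N)$ of class $H^2$, let $b(f)\in\R^{2N}$ list the values at the $2N$ endpoints, and let $n(f)$ list the outward derivatives there. Fix an invertible $2N\times2N$ matrix $M$ and put $p(f)=Mb(f)$ and $q(f)=(M^T)^{-1}n(f)$. Then
\begin{equation}\label{parts}
(f'',g)+(f',g')=q(f)\cdot p(g).
\end{equation}
For $J\subset\{1,\dots,2N\}$, let $A_J$ be the operator $f\mapsto-f''$ with boundary conditions $p_i(f)=0$ for $i\in J$ and $q_i(f)=0$ for $i\notin J$. It is the self-adjoint operator of the form $\|f'\|^2$ on $\{f\in H^1: p_i(f)=0\text{ for }i\in J\}$, and its spectrum is discrete and nonnegative.

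Give each index one of the types D, N, S. A \emph{solution on half-strips} is a vector $u=(u_1,\dots,u_N)$, where $u_k$ is harmonic with finite Dirichlet integral in $(t_0,\infty)\times(0,\omega_k)$, such that $p(t)=p(u(t,\cdot))$ and $q(t)=q(u(t,\cdot))$ satisfy the conditions of Section~\ref{sec22} in the weak sense. For small $y$, the map with the $2N$ components $u_k(t,y)$ and $u_k(t,\omega_k-y)$ is a solution in the earlier sense. By Lemma~\ref{reg}, $u$ is locally of class $H^2$ and $C^{1,\alpha}$ up to the sides, and \eqref{compl} holds. The inequality \eqref{cacc} holds on the full strips for cut-off functions $\eta(t)$.

\begin{Proposition}\label{prop}
For every solution $u$ on half-strips there is a set $J$ such that, for all large $t$,
\begin{equation}\label{series}
u(t,y)=\sum_n a_ne^{-\kappa_nt}\varphi_n(y).
\end{equation}
Here $\varphi_n$ are orthonormal eigenfunctions of $A_J$ with eigenvalues $\kappa_n^2$, $\kappa_n\ge0$, and the series converges absolutely with all derivatives. In particular, for each $i$, one of $p_i$ and $q_i$ vanishes identically for large $t$.
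\end{Proposition}

\begin{proof}
We use induction on the number of indices of type S.

\emph{Step 1: a reduction.} Call $\varphi$ \emph{neutral} if $\varphi''=-\kappa^2\varphi$ for some $\kappa\ge0$, it satisfies the conditions of types D and N, and $p_i(\varphi)=q_i(\varphi)=0$ for all $i$ of type S. Let $J$ be the set of indices of type D or S. Nonzero neutral functions are eigenfunctions of $A_J$, so their closed span $\mathcal H_0$ has an orthonormal basis of neutral functions $\varphi_n$, with eigenvalues $\kappa_n^2$.

We have $q(t)\cdot p(\varphi_n)=p(t)\cdot q(\varphi_n)=0$. Hence \eqref{parts} gives
\[
\frac{d^2}{dt^2}(u,\varphi_n)=-(u_{yy},\varphi_n)=\kappa_n^2(u,\varphi_n).
\]
Since $\|u_t\|$ is square integrable, $(u,\varphi_n)=a_ne^{-\kappa_nt}$. So the projection $u^0$ of $u$ onto $\mathcal H_0$ is a series of the form \eqref{series}. The $\kappa_n$ grow at least linearly in $n$, and each derivative of $\varphi_n$ is bounded by a polynomial in $\kappa_n$. Therefore, for large $t$, the series converges absolutely with all derivatives and has finite Dirichlet integral.

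If there is no index of type S, then $\mathcal H_0=\mathcal H$ and the proposition is proved. Otherwise it suffices to find one index $i$ of type S such that $p_i$ or $q_i$ vanishes identically for large $t$. Indeed, we can then change its type to D or N and apply the induction hypothesis.

The difference $u-u^0$ is a solution, with the same $p_i$ and $q_i$ as $u$ for $i$ of type S. So we may assume that $u(t,\cdot)\perp\mathcal H_0$ for all $t$. We may also assume that $u\not\equiv0$.

\emph{Step 2: the rate of decay.} By \eqref{parts} and \eqref{compl},
\[
\frac d{dt}\big(\|u_t\|^2-\|u_y\|^2\big)=-2\,q\cdot p'=0,\qquad
(u,u_{tt})=\|u_y\|^2-q\cdot p=\|u_y\|^2 .
\]
Since the Dirichlet integral is finite, it follows that
\begin{equation}\label{ident}
\|u_t\|=\|u_y\|\qquad\text{and}\qquad X''=4\|u_t\|^2,\quad\text{where } X(t)=\|u(t,\cdot)\|^2 .
\end{equation}
Square integrability of $\|u_t\|$ implies $X(t)=o(t)$. Being convex, $X$ is therefore nonincreasing. By \eqref{ident} we have $(X')^2\le XX''$, so $\log X$ is convex as long as $X>0$. Hence $X$ never vanishes, and $-X'/(2X)$ decreases to a limit $\kappa\ge0$. In particular
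\begin{equation}\label{rate}
\lim_{t\to\infty}t^{-1}\log X(t)=-2\kappa .
\end{equation}

Put $w=e^{\kappa t}u$ and $Y=\|w\|^2$. Then $Y'\le0$, and \eqref{ident} gives $Y''=4\|w_t\|^2$. As $Y\ge0$, we have $Y'\to0$, and so
\begin{equation}\label{tail}
-Y'(t)=4T(t),\qquad\text{where}\quad T(t)=\int_t^\infty\|w_t\|^2<\infty .
\end{equation}
The first identity in \eqref{ident} reads $\|w_y\|=\|w_t-\kappa w\|$. Together with \eqref{tail} it gives
\begin{equation}\label{weiss}
\|w_y\|^2-\kappa^2\|w\|^2=\|w_t\|^2+4\kappa T .
\end{equation}

\emph{Step 3: $T$ decays exponentially.} Suppose first that $\kappa>0$. There are only finitely many operators $A_J$, so there is $\beta>0$ such that none of them has an eigenvalue in $(\kappa^2,\kappa^2+\beta)$. By \eqref{compl}, for almost every $t$ the function $w(t,\cdot)$ lies in the domain of some $A_J$, where $J$ may depend on $t$. The spectral theorem gives
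\[
\|w_y\|^2-\kappa^2\|w\|^2=\big((A_J-\kappa^2)w,w\big)\le\beta^{-1}\|(A_J-\kappa^2)w\|^2=\beta^{-1}\|w_{tt}-2\kappa w_t\|^2 .
\]
By \eqref{weiss}, therefore, $T\le K(\|w_{tt}\|^2+\|w_t\|^2)$. Next apply \eqref{cacc} to the solutions $e^{\kappa\varepsilon}u(t+\varepsilon,y)$ and $u(t,y)$, divide by $\varepsilon^2$, and let $\varepsilon\to0$. The difference quotient tends to $e^{-\kappa t}w_t$, and we obtain
\[
\int_s^{s+1}\|w_{tt}\|^2dt\le K\int_{s-1}^{s+2}\|w_t\|^2dt,
\]
with $K$ independent of $s$. Consequently
\[
T(s+2)\le\int_s^{s+1}T\,dt\le K\big(T(s-1)-T(s+2)\big).
\]
Thus $T(s+2)\le\frac K{K+1}T(s-1)$, which gives exponential decay.

Now suppose $\kappa=0$, so that $w=u$. Let $P\subset\mathcal H$ be the polyhedral cone of constant vectors $c\in\R^N$ with $p_i(c)=0$ for $i$ of type D and $p_i(c)\ge0$ for $i$ of type S. For $c\in P$ the function $(c,u_t)$ is square integrable, and by \eqref{parts} its derivative is $-q\cdot p(c)\le0$. Hence $(c,u_t)\ge0$.

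Fix $t$. The vector of mean values of the $u_k(t,\cdot)$ violates the conditions defining $P$ by at most $K\|u_y\|$. The distance of a point to a polyhedral cone is at most a constant times the largest violation of its defining conditions \cite{Hof}. So there is $c\in P$ with $\|u-c\|\le K\|u_y\|$. By \eqref{tail} and \eqref{ident},
\[
2T=-(u,u_t)\le-(u-c,u_t)\le K\|u_t\|^2=-KT',
\]
and again $T$ decays exponentially.

\emph{Step 4: conclusion.} By Step 3, $w(t,\cdot)$ converges exponentially fast in $\mathcal H$ to a limit $\varphi\perp\mathcal H_0$. We have $\varphi\ne0$, since otherwise $X$ would decay faster than \eqref{rate} allows.

As $s\to\infty$, the solutions $e^{\kappa s}u(s+t,y)$ converge to $e^{-\kappa t}\varphi(y)$ in $L^2$ on $|t|<1$. By Lemma~\ref{reg} and interior estimates for harmonic functions, they converge in $C^1$ up to the sides for $t$ near $0$. It follows that $\varphi''=-\kappa^2\varphi$ and
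\[
e^{\kappa s}p(s)\to p(\varphi),\qquad e^{\kappa s}q(s)\to q(\varphi).
\]
So $\varphi$ satisfies the conditions of types D and N. It is not neutral, because $\varphi\notin\mathcal H_0$. Hence $p_i(\varphi)\neq0$ or $q_i(\varphi)\ne0$ for some $i$ of type S. In the first case $p_i(t)\ne0$, and thus $q_i(t)=0$, for all large $t$. In the second case $p_i(t)=0$ for all large $t$. This is what Step 1 required.
\end{proof}

\subsection{Monotone families of scalar solutions}\label{sec32}

Let $B$ be a disk centered on $\R$ in the plane of $z=x+iy$, with upper half $B^+$. A \emph{scalar solution} is a solution $W$ in $B^+$ with $n=1$, $M=1$ and type S. By Lemma~\ref{reg}, the analytic function
\begin{equation}\label{Q}
Q=(W_x-iW_y)^2
\end{equation}
has continuous real boundary values on the diameter. So it extends analytically to $B$, and $-W_y=\sqrt{\max(-Q,0)}$ on the diameter. This is the formula of \cite{DKM}.

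Call a point $x$ of the diameter \emph{singular} if $W(x)=Q(x)=Q'(x)=0$. If there are no singular points, then a measure with density proportional to $-W_y$ and effective potential $W$ is regular on the diameter. Indeed, $Q$ vanishes at the zeros of $W$ outside the support, at the zeros of the density inside the support, and at the endpoints. In the first two cases $Q$ does not change sign, so the point is singular. At an endpoint, a simple zero of $Q$ means square root vanishing.

\begin{Lemma}\label{gen}
Let $W_\tau$, with $\tau$ in an interval, be scalar solutions such that for $\tau<\tau'$,
\begin{equation}\label{mono}
W_{\tau'}<W_\tau\qquad\text{and}\qquad|\nabla(W_{\tau'}-W_\tau)|\le K(\tau'-\tau)/y\qquad\text{in }B^+ .
\end{equation}
Then $W_\tau$ has a singular point for at most countably many $\tau$.
\end{Lemma}

\begin{proof}
First, $Q_\sigma\to Q_\tau$ locally uniformly in $B$ as $\sigma\to\tau$. Indeed, on a smaller concentric circle, which meets $\R$ at $x_-$ and $x_+$, we have $Q_\sigma-Q_\tau=O(|\sigma-\tau|/y^2)$. Now apply the maximum principle to $(z-x_-)^2(z-x_+)^2(Q_\sigma-Q_\tau)$.

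There is at most one $\tau$ with $W_\tau\equiv0$. For $k\ge2$, let $\Sigma_k$ be the set of $(\tau,x)$ such that $W_\tau(x)=0$ and $Q_\tau$ has a zero of exact order $k$ at $x$. It suffices to prove that every point of $\Sigma_k$ is isolated in $\Sigma_k$.

Suppose that distinct points $(\tau_n,x_n)\in\Sigma_k$ tend to $(\tau,x_0)\in\Sigma_k$. Then $\tau_n\ne\tau$ for large $n$, since $x_0$ is an isolated zero of $Q_\tau$. By Hurwitz's theorem, $x_n$ is the only zero of $Q_{\tau_n}$ in a fixed neighborhood of $x_0$. Taking square roots in \eqref{Q} and integrating, we find in the upper half of that neighborhood
\[
W_{\tau_n}(z)=\Re\big((z-x_n)^\kappa f_n(z)\big),\qquad W_\tau(z)=\Re\big((z-x_0)^\kappa f(z)\big),\qquad\kappa=1+\tfrac k2\ge2 .
\]
Here $f_n$ and $f$ are analytic near $x_0$, $f_n\to f$ uniformly, and $b=f(x_0)\ne0$.

If $x_n=x_0$, then $W_{\tau_n}-W_\tau=O(|z-x_0|^2)$. This contradicts Hopf's lemma, because the difference is harmonic and of strict sign in $B^+$. So $x_n\ne x_0$. After passing to a subsequence, $x_n-x_0$ and $\tau_n-\tau$ have fixed signs. Evaluate $W_{\tau_n}-W_\tau$ at $x_0+|x_n-x_0|\zeta$, divide by $|x_n-x_0|^\kappa$, and let $n\to\infty$. We find that
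\[
\Re\big(b(\zeta\mp1)^\kappa-b\zeta^\kappa\big)
\]
does not change sign for $\Im\zeta>0$. Letting $\zeta\to\infty$ along rays, we see that $\Re(b\zeta^{\kappa-1})$ does not change sign either. Since $\kappa-1\ge1$, this forces $\kappa=2$ and $\Re b=0$. But then $\partial_yW_\tau$ changes sign at $x_0$ along the real line, which is impossible for a scalar solution.
\end{proof}

\section{Proofs of Theorems \ref{thm1}--\ref{thm4}}

\subsection{Proof of Theorem \ref{thm3}}

Choose a small disk about $a$, and finitely many of its radii (at least two) that cover the parts of all conductors in the disk. We can arrange that each radius is either contained in $\Delta_i$ or meets it at most in $a$. We can also arrange that $V_i$ is harmonic in the disk if $a\in\Delta_i$. If $a\notin\Delta_i$, we put $V_i=0$ in the disk.

Define $u=C^{-1/2}(W_1,\dots,W_d)^T$. This map is of class $H^1$ near $a$, and it is harmonic in the sectors between the radii. In the coordinates $z=a+e^{-t+iy}$, each component of $u$ in each sector is a harmonic function on a half-strip, with finite Dirichlet integral.

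Let $b^\pm\in\R^d$ and $n^\pm\in\R^d$ be the boundary values and outward normal derivatives of $u$ on the two sides of a radius, in these coordinates. To this radius we assign the $2d$ entries
\[
p=\Big(\tfrac12C^{1/2}(b^++b^-),\ b^+-b^-\Big),\qquad
q=\Big(C^{-1/2}(n^++n^-),\ \tfrac12(n^+-n^-)\Big).
\]
Then $p\cdot q=b^+\cdot n^++b^-\cdot n^-$, so $p$ and $q$ have the required form. The last $d$ entries of $p$ vanish, and we give them type D. For $i\le d$ we have $p_i=W_i$. By \eqref{green}, $q_i$ is the restriction of $4\pi\mu_i^*$ to the radius, written in the variable $t$. We give this index type S if the radius lies in $\Delta_i$, and type N otherwise. By \eqref{EL} and \eqref{green} we have obtained a solution on half-strips.

Thus the density of $\mu_i^*$ on the radius is $q_i(t)/(4\pi|z-a|)$. By Proposition~\ref{prop},
\[
q_i(t)=\sum_na_nq_i(\varphi_n)|z-a|^{\kappa_n}
\]
for $z$ near $a$. Terms with $\kappa_n=0$ vanish, since $\varphi_n$ is then constant. After we collect terms with equal exponents, either all coefficients are zero, or the first nonzero term dominates near $a$. In the latter case its coefficient is positive, and so is the density near $a$. Since $\mu_i^*$ has no atom at $a$, this proves the local statement. The statement on bounded supports follows by compactness. \qed

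\subsection{Proof of Theorem \ref{thm1}}\label{sec42}

Write $\mu=\mu^*$, and extend $W$ to a complex neighborhood of $(0,\infty)$ by using $\Re V(z)$ in \eqref{WMB}. The difference $U_\theta^\mu-U^\mu$ is harmonic and symmetric in the sector $|\arg z|<\min(\pi,\pi/\theta)$. Hence $-W_y=2\pi\mu$ on the upper side of $(0,\infty)$, and by \eqref{EL} and \eqref{green}, $W$ is a scalar solution near every positive point. Section~\ref{sec32} now gives $\psi=\frac1{2\pi}\sqrt{\max(-Q,0)}$ with $Q$ real analytic on $(0,\infty)$. The support is compact, so its components can only accumulate at $0$. It remains to prove \eqref{hard}, which excludes this.

For large $t$ put
\begin{alignat*}{2}
u_1(t,y)&=(U^\mu+\Re V-\ell)(e^{-t+iy}),&\qquad&0<y<\pi,\\
u_2(t,y)&=\int\log\frac1{|e^{\theta(-t+iy)}-s^\theta|}\,d\mu(s),&&0<y<\pi/\theta .
\end{alignat*}
Both functions are harmonic with finite Dirichlet integral. Let $b_1,b_2$ and $n_1,n_2$ be their values and outward derivatives at $y=0$, and let $b_3,b_4$ and $n_3,n_4$ be those at the opposite sides. By symmetry $n_3=n_4=0$. Both $n_1$ and $n_2$ equal $\pi\mu$, written in the variable $t$. We take
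\[
p=(b_1+b_2,\ b_1-b_2,\ b_3,\ b_4),\qquad q=\big(\tfrac12(n_1+n_2),\ \tfrac12(n_1-n_2),\ n_3,\ n_4\big).
\]
Then $p_1=W$, and we have a solution on half-strips with types S, N, N, N. By Proposition~\ref{prop} there is $\varepsilon>0$ such that either $\psi=0$ on $(0,\varepsilon)$ or $W=0$ on $(0,\varepsilon)$. In the first case \eqref{hard} holds with $h=0$.

In the second case define, for $r<\varepsilon$ with $\varepsilon$ small,
\begin{equation}\label{H}
H(r,\phi)=\begin{cases}
\displaystyle\int\big(\pi-\arg(re^{i\phi}-s)\big)d\mu(s)+\Im V(re^{i\phi}),&0\le\phi\le\pi,\\[2mm]
\displaystyle\int\big(\pi-\arg(r^\theta e^{-i\theta\phi}-s^\theta)\big)d\mu(s),&-\pi/\theta\le\phi\le0,
\end{cases}
\end{equation}
with arguments in $[0,\pi]$. Both expressions equal $\pi\mu([0,r])$ at $\phi=0$. By the Cauchy--Riemann equations, the jump of $\partial_\phi H$ across $\phi=0$ is $rW'(r)=0$. So $H$ is harmonic and bounded in a sector of opening $\pi/\gamma$, where $\gamma=\theta/(1+\theta)$, and it vanishes on both sides of the sector. Therefore
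\begin{equation}\label{Hseries}
H(r,\phi)=\sum_{k\ge1}\alpha_kr^{k\gamma}\sin\big(k\gamma(\pi-\phi)\big),\qquad
\pi\mu([0,x])=\sum_{k\ge1}\alpha_k\sin(k\gamma\pi)\,x^{k\gamma},
\end{equation}
with convergent series. Differentiating the second one gives \eqref{hard}, with $\pi h(0)=\alpha_1\gamma\sin(\gamma\pi)$. \qed

\subsection{Proof of Theorem \ref{thm2}}

The measure $\mu_\tau=\tau\mu_\tau^*$ minimizes \eqref{MB}, with the field $V$, among measures of mass $\tau$. Let $W_\tau$ be its effective potential. By the description of the density in Theorem~\ref{thm1}, $W_\tau$ is continuous on $[0,\infty)$. So it is nonnegative there, and zero on $\supp(\mu_\tau)$.

a) Let $\tau<\tau'$. Let $\nu$ be the minimizer of \eqref{MB}, with $W_\tau$ in place of $V$, among measures of mass $\tau'-\tau$. Its effective potential is $W_\tau+Z$, where $Z=U^\nu+U_\theta^\nu-\mathrm{const}$. On $\supp(\nu)$ we have $Z\le-W_\tau\le0$.

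We claim that $Z\le0$ on all of $[0,\infty)$. The kernels $-\log|x-s|$ and $-\log|x^\theta-s^\theta|$ are convex functions of $\log x$ on either side of $s$. So $Z$ is convex in $\log x$ on each gap between two points of $\supp(\nu)$. By monotone convergence it is continuous on the closure of the gap, and hence nonpositive there. Furthermore, $Z$ is strictly increasing to the left of $\supp(\nu)$ and decreasing to the right of it. This proves the claim.

It follows that $W_\tau+Z\le0$ on $\supp(\mu_\tau)$, so that $\mu_\tau+\nu$ satisfies the variational conditions for mass $\tau'$. Thus
\begin{equation}\label{incr}
\mu_{\tau'}=\mu_\tau+\nu,\qquad W_{\tau'}=W_\tau+Z\le W_\tau .
\end{equation}

b) For $0<\arg z<\min(\pi,\pi/\theta)$ we have $Z(z)<Z(|z|)\le0$. In a small disk about a positive point we also have $|\nabla Z|\le K(\tau'-\tau)/|y|$, because $\nu$ has mass $\tau'-\tau$. So \eqref{mono} holds. We cover $(0,\infty)$ by countably many such disks and apply Lemma~\ref{gen} to each.

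c) By \eqref{incr}, $W_\tau(0)$ is nonincreasing in $\tau$. Let $\tau_c$ be the infimum of the $\tau$ for which it vanishes. Then $W_\tau(0)>0$ for $\tau<\tau_c$.

Let $\tau_c<\tau_1<\tau_2<\tau$. The function $Z=W_{\tau_2}-W_{\tau_1}$ is nonpositive and vanishes at $0$, so it is not strictly increasing near $0$. By the proof of part a), $0\in\supp(\mu_{\tau_2}-\mu_{\tau_1})\subset\supp(\mu_{\tau_2})$. By Theorem~\ref{thm1}, the support of $\mu_{\tau_2}$ contains an interval $[0,\varepsilon]$, and then so does the support of $\mu_\tau$. Hence \eqref{Hseries} holds for both measures.

Subtract the function \eqref{H} of $\mu_{\tau_2}$ from that of $\mu_\tau$. The term $\Im V$ cancels, and the difference is positive in the open sector because $\mu_\tau-\mu_{\tau_2}$ is a positive measure. So its first sine coefficient is positive. The coefficient $\alpha_1$ of $\mu_{\tau_2}$ is nonnegative by \eqref{Hseries}. Therefore the coefficient $\alpha_1$ of $\mu_\tau$ is positive, that is, $h(0)>0$. \qed

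\subsection{Proof of Theorem \ref{thm4}}

For any continuous fields with the stated growth, the minimizer has compact supports. Indeed, $U^{\mu_i^*}(x)\ge-K\log(2+|x|)$. If $c_{ij}<0$, then $\Delta_j$ is bounded in each direction in which $\Delta_i$ is unbounded, so $U^{\mu_j^*}$ is bounded above as $|x|\to\infty$ in $\Delta_i$. Hence $W_i\to+\infty$ there, and \eqref{EL} gives the assertion.

Let $\mu_{i,\tau}$ and $W_{i,\tau}$ belong to the masses $m+\tau\delta$. The $W_{i,\tau}$ are continuous by Theorem~\ref{thm3}. For $\tau<\tau'$, let $(\nu_1,\dots,\nu_d)$ minimize \eqref{VE} with fields $W_{i,\tau}$ and masses $(\tau'-\tau)\delta$. Its effective potentials are $W_{i,\tau}+Z_i$, where
\[
Z_i=2c_{ii}U^{\nu_i}-2\sum_{j\ne i}|c_{ij}|U^{\nu_j}-\mathrm{const}.
\]
By \eqref{EL}, $Z_i\le0$ holds $\nu_i$-a.e.

We use the principle of domination \cite[Theorem~II.3.2]{ST}. It states that if $\sigma$ and $\sigma'$ have compact support, $\sigma$ has finite energy and at least the mass of $\sigma'$, and $U^\sigma\le U^{\sigma'}+\mathrm{const}$ holds $\sigma$-a.e., then this inequality holds in all of $\mathbb C$. Here the condition on the masses is $(C\delta)_i\ge0$. So $Z_i\le0$ wherever it is defined. It follows that the measures $\mu_{i,\tau}+\nu_i$ satisfy \eqref{EL}, and therefore
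\[
\mu_{i,\tau'}=\mu_{i,\tau}+\nu_i,\qquad W_{i,\tau'}=W_{i,\tau}+Z_i .
\]
The function $Z_i$ is symmetric with respect to $\R$. It is not zero a.e., since $\nu_i\neq0$ is singular with respect to every $\nu_j$ with $c_{ij}<0$. By the maximum principle, $Z_i<0$ in the upper half-plane. Also $|\nabla Z_i|\le K(\tau'-\tau)/y$ there.

A small disk about an interior point of $\Delta_i$ meets no $\Delta_j$ with $c_{ij}<0$. In its upper half, with $V_i$ extended as $\Re V_i(z)$, the $W_{i,\tau}$ are scalar solutions with $-\partial_yW_{i,\tau}=2\pi c_{ii}\mu_{i,\tau}$ on the diameter. They satisfy \eqref{mono}. Countably many such disks cover the interior of $\Delta_i$, and Lemma~\ref{gen} completes the proof. \qed

\section{A final remark}\label{sec5}

Let all conductors be real. Theorem~\ref{thm3} shows what takes the place of the algebraic equation of \cite[Proposition~5.1]{Kui} for an arbitrary interaction matrix. Equip $\R^d$ with the inner product $\xi^TC\xi'$. For $S\subset\{1,\dots,d\}$, let $R_S$ be the involution that equals $-1$ on the span of the unit vectors $e_i$, $i\in S$, and $+1$ on its orthogonal complement. Put
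\[
F_i(z)=\int\frac{d\mu_i^*(s)}{z-s},\qquad\Phi=(F_1,\dots,F_d)^T-\tfrac12C^{-1}(V_1',\dots,V_d')^T .
\]

\begin{Proposition}
In the situation of Theorem~\ref{thm3}, suppose that all $\Delta_i$ are real and all supports are bounded.
\begin{enumerate}\itemsep=0pt
\item[$a)$] Let $a\in\R$, and let $S_-$ and $S_+$ be the sets of $i$ for which $\supp(\mu_i^*)$ contains an interval immediately to the left, respectively right, of $a$. Write the eigenvalues of $R_{S_-}R_{S_+}$ as $e^{2\pi i\kappa_k}$ with $0<\kappa_k\le1$. Then on either side of $a$, each density has the form $\sum_{k=1}^d|x-a|^{\kappa_k-1}h_k(x)$ with $h_k$ real analytic at $a$.
\item[$b)$] If all $V_i'$ are rational, then the components of $\Phi$ solve a Fuchsian differential equation of order at most $d$ with rational coefficients.
\end{enumerate}
\end{Proposition}

\begin{proof}
a) As before, we put $V_i=0$ near $a$ if $a\notin\Delta_i$. Consider a short open interval next to $a$, and let $S$ be the corresponding set $S_\pm$. By Lemma~\ref{reg}, $\Phi$ has continuous boundary values $\Phi_+$ and $\Phi_-$ on it. For $i\notin S$, the $i$th entry of $\Phi_+-\Phi_-$ vanishes. For $i\in S$, the $i$th entry of $C(\Phi_++\Phi_-)$ equals $-W_i'=0$. Together these say that
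\begin{equation}\label{jump}
\Phi_+=R_S\Phi_- .
\end{equation}
So $\Phi$ continues analytically around $a$ with monodromy $R_{S_-}R_{S_+}$. This matrix is orthogonal for our inner product, hence diagonalizable with eigenvalues of modulus one. In the upper half-plane near $a$ we get $\Phi=\sum_k(z-a)^{\kappa_k-1}g_k(z)\xi_k$, where the $\xi_k$ form a basis of eigenvectors and the $g_k$ are single-valued in a punctured disk. Finite energy makes $\Phi$ square integrable near $a$. Since $\kappa_k\le1$, each $g_k$ is therefore analytic at $a$. The densities are the entries of $-\frac1\pi\Im\Phi_+$.

b) By Theorem~\ref{thm3}, the endpoints of the supports and the poles of the $V_i'$ form a finite set. By \eqref{jump}, $\Phi$ continues along every path that avoids this set, and every branch is $\Phi$ multiplied by a product of matrices $R_S$. So the components span a space of dimension at most $d$ that is invariant under monodromy. They have at most polynomial growth at the singular points, by part a), and at infinity. By Riemann's classical Wronskian argument, such a space is the solution space of a Fuchsian equation.
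\end{proof}

For example, let $d=2$, $c_{11}=c_{22}=1$, $S_+=\{1\}$ and $S_-=\{2\}$. Then the exponents solve $\cos(\pi\kappa)=\pm c_{12}$. The Nikishin value $c_{12}=-1/2$ gives $\kappa=1/3$ and $\kappa=2/3$, in agreement with \eqref{hard} for $\theta=1/2$. For all but countably many $c_{12}$ the exponents are irrational and the monodromy matrix has infinite order. If instead the matrices $R_S$ that occur generate a finite group, then the function $\Phi$ of part b) is algebraic. Reflection groups play the same role in the matrix models of \cite{BE}.

\end{document}
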